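\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Switching waves and their minimal speed in incoherently driven polariton guides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full complex Gross-Pitaevskii equation of a trapped polariton condensate, pumped incoherently with the profile of the first excited trap state, is bistable between an odd and an even state. This holds in a sequence of parameter windows near threshold at short lifetime, for every interaction strength including zero. In a two-dimensional guide both states remain spectrally stable when the ratio of interaction to saturation exceeds $\sqrt{10}-3$, and they are then connected by exact traveling switching waves. The minimal speed of these waves is exactly $\sqrt{2\Delta/m}$, where $\Delta$ is the blueshift between the two states and $m$ is the polariton mass. The results apply to harmonic and square guides.
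\end{abstract}
\maketitle

\section{Introduction}
A bistable medium can carry a signal as a moving boundary between its two states. Exciton-polaritons in microcavities are a natural setting for such switching waves, since they are light, interact strongly, and condense into coherent states~\cite{kasprzak}. Under resonant driving their bistability is well established~\cite{baas}, and the associated domain walls have been proposed as the basis of optical circuits~\cite{neurons}.

Sigurdsson, Shelykh and Liew~\cite{ssl} found a mechanism that needs only incoherent pumping. Using few-mode truncations and simulations, they showed that a trapped condensate can be bistable between odd and even states. In a guide they observed a switching wave whose speed grew with the blueshift between the states. They left open whether bistability is possible without interactions. Later work reported parity solitons in pump channels, together with parity switching without interactions for other pump shapes~\cite{solitons}, and multistability in planar traps~\cite{tan}. These results also rest on simulations and truncations. Related studies treat the stability of trapped states numerically~\cite{sierra} and the on-off bistability of a single pump spot~\cite{utesov}. To our knowledge, parity switching waves have not been proved to exist in the full equation, and no formula for their speed has been given.

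Here we prove bistability and construct switching waves in the model of Ref.~\onlinecite{ssl}, with its own trap and pump and without truncation. The slowest wave that travels rigidly into the lower-energy condensate at rest has the speed
\begin{equation}\label{eq.cstar}
c_*=\sqrt{2\Delta/m}.
\end{equation}
We also settle the noninteracting question: the full model can be bistable, whereas the two-mode truncation of Ref.~\onlinecite{ssl} cannot.

Several ingredients are borrowed. Two condensates with a complex coupling were studied in Refs.~\onlinecite{aar,ohadi}, and coexisting in-phase and anti-phase locking is familiar for coupled oscillators~\cite{aek}. Tunneling and low-lying spectra for complex potentials are analyzed in Refs.~\onlinecite{averseng,arnaiz}; we give a direct proof of the version we need. Phase matching across a front and the reduction of weak shocks to phase equations are standard~\cite{hk,vsh,dsss}. A square-root speed of the same geometric origin occurs for competing populations on a growing interface~\cite{swartz}. Our contribution is the construction of the waves in the full equation, down to and including the degenerate endpoint $c=c_*$.

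Section~\ref{sec.model} introduces the model and the parameter windows. Section~\ref{sec.two} analyzes the two modes with the largest gain. Section~\ref{sec.full} states the results for the full equation, and Sec.~\ref{sec.well} extends them to the infinite quantum well. The longer proofs are in the appendices.

\section{Theoretical model}\label{sec.model}
Let $x$ run along the guide and $y$ across it. The complex Gross-Pitaevskii (cGP) equation~\cite{kb,ssl} is
\begin{equation}\label{eq.cgp}
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V(y)+\alpha|\Psi|^2
+i\Big(P(y)-\frac{\hbar}{2\tau}-R|\Psi|^2\Big)\Big]\Psi ,
\end{equation}
with interaction strength $\alpha\ge0$, lifetime $\tau$ and saturation $R>0$. The trap is the harmonic oscillator (HO) $V=m\omega^2y^2/2$. The pump is $P=P_0\psi_1^2$, where $\psi_1$ is the first excited state. By the 1D system we mean Eq.~\eqref{eq.cgp} for fields independent of $x$.

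We set $\hbar=m=\omega=1$, absorb $R$ into $\Psi$, and write $a=\alpha/R$. The pump has two maxima, at $y=\pm1$. Define $\ell$ and $W$ by
\[
\ell^{-4}=|P''(1)|,\qquad P(y)=P(1)-\ell^{-4}W(y).
\]
Then $W=(1-y^2e^{1-y^2})/4$ is smooth, even and bounded, and for some $c_W>0$
\begin{equation}\label{eq.W}
W(1)=0,\qquad W''(1)=1,\qquad W(y)\ge c_W\min\{(|y|-1)^2,1\}.
\end{equation}
Measuring lengths in units of $\ell$, time in units of $\ell^2$, and $\Psi$ in units of $1/\ell$ gives
\begin{gather}\label{eq.scaled}
i\partial_t\Psi=-\tfrac12\partial_x^2\Psi+(H+i\Gamma)\Psi+(a-i)|\Psi|^2\Psi,\\
H=-\tfrac12\partial_z^2+\ell^2V(\ell z)-i\ell^{-2}W(\ell z),\qquad
\Gamma=\ell^2\Big[P(1)-\frac1{2\tau}\Big].\notag
\end{gather}
Here $z=y/\ell$, and the pump lobes are at $z=\pm d$ with $d=1/\ell$. The pair $(\ell,\Gamma)$ is equivalent to $(P_0,\tau)$. We write $\|\cdot\|$ for the $L^2$ norm in $z$, and $\Sigma$ for the energy space, with
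\[
\|u\|_\Sigma^2=\int\big[|u'|^2+(1+\ell^2V+\ell^{-2}W)|u|^2\big]dz .
\]

For small $\ell$ each lobe acts as a complex oscillator $H_0=-\frac12\partial_z^2-\frac i2z^2$. Its eigenvalues are $e^{-i\pi/4}(n+\frac12)$, $n=0,1,\dots$~\cite{davies}. The first is $\lambda_0=e^{-i\pi/4}/2$, with eigenfunction $f_0=\mathcal N e^{-\lambda_0z^2}$, $\mathcal N>0$. The others have imaginary part below $-1$. Appendix~\ref{app.lin} proves the following.

\begin{lemma}\label{lem.lin}
For small $\ell$, $H$ has exactly two eigenvalues $\lambda_e,\lambda_o$ in $\Im\zeta\ge-1$. They are simple and tend to $\lambda_0$ as $\ell\to0$.

(i) The eigenfunctions $f_e$ and $f_o$ are even and odd. Normalized by $f_{e,o}(d)=f_0(0)$, they are bounded in $\Sigma$, and on $z>0$ they approach $f_0(z-d)$ uniformly and in $L^2$.

(ii) If $\Pi$ is their spectral projection, then $\|(H-\zeta)^{-1}(1-\Pi)\|$ is bounded uniformly in $\ell$ and in $\Im\zeta\ge-1$.

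(iii) The coupling $J=(\lambda_e-\lambda_o)/2$ is nonzero and continuous in $\ell$. Its continuous argument tends to $+\infty$ as $\ell\to0$.
\end{lemma}

Since $f_0$ is complex, it mixes interaction and saturation. A Gaussian integral gives
\[
Z=\frac{\int f_0^2|f_0|^2dz}{\int f_0^2\,dz}=\mathcal N^2\sqrt{\frac{3-i}{5}},
\]
which is a positive multiple of $1-ia_0$, with $a_0=\sqrt{10}-3\approx0.162$. We choose $\mathcal N$ so that
\begin{equation}\label{eq.beta}
(1+ia)Z=1+i\beta,\qquad \beta=\frac{a-a_0}{1+aa_0}.
\end{equation}

Let $\lambda=(\lambda_e+\lambda_o)/2$, and let $\varepsilon=\Gamma+\Im\lambda$ be the mean gain of the two modes. Given small numbers $\ell_0>0$ and $\eta_0>\eta_1>0$, the \emph{windows} $\mathcal W$ consist of those $(P_0,\tau)$ for which $\ell<\ell_0$, $\varepsilon>0$, and, for one of the signs $\sigma=\pm1$, the number $C=\sigma J/\varepsilon$ satisfies
\begin{equation}\label{eq.window}
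(1-i\beta)C=\eta e^{i\chi},\qquad \eta_1<\eta<\eta_0,\qquad
\chi=\frac{b\,\eta}{1+\beta^2},\qquad |b|<\tfrac12 .
\end{equation}

The set $\mathcal W$ is open, and for each $\sigma$ it contains points with arbitrarily small $\ell$. Indeed, Lemma~\ref{lem.lin}(iii) makes $\sigma(1-i\beta)J$ positive along a sequence $\ell\to0$, and $\Gamma$ can then be chosen to put $\eta$ in range. Throughout $\mathcal W$ we have $\varepsilon\to0$ and $\omega\tau\simeq2\ell^4$ as $\ell\to0$. Below, $o(1)$ refers to this limit, taken at fixed $\eta_0,\eta_1$ and uniformly in $\eta$ and $b$.

\section{Two-Mode Model}\label{sec.two}
The functions $f_+=(f_e+f_o)/2$ and $f_-=\sigma(f_e-f_o)/2$ are localized on opposite lobes, and $Hf_\pm=\lambda f_\pm+\sigma Jf_\mp$. Put $X=\sqrt\varepsilon\,x$, $T=\varepsilon t$ and
\[
\Psi=\sqrt\varepsilon\,e^{-it\Re\lambda}\,U,\qquad \Pi U=A_+f_++A_-f_- .
\]
Exchanging $A_+$ and $A_-$ corresponds to the symmetry $U(z)\to\sigma U(-z)$. Keeping only these two modes gives, as $\ell\to0$,
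\begin{equation}\label{eq.two}
i\partial_TA_\pm=-\tfrac12\partial_X^2A_\pm+i\big[1-(1+i\beta)|A_\pm|^2\big]A_\pm+CA_\mp .
\end{equation}
The discarded modes are controlled in Appendices~\ref{app.cm} and~\ref{app.stab}.

Equation~\eqref{eq.two} has the uniform states $A_+=\pm A_-=\sqrt n\,e^{-i\mu T}$, where
\begin{equation}\label{eq.states}
n=1\pm\Im C,\qquad \mu=\beta\pm\eta\cos\chi .
\end{equation}
The upper sign gives the blueshifted state. Fluctuations with wavenumber $k$ and definite parity evolve with the matrix
\begin{equation}\label{eq.matrix}
\begin{pmatrix}-i\tilde e-(1+i\beta)n&-(1+i\beta)n\\-(1-i\beta)n&i\tilde e^*-(1-i\beta)n\end{pmatrix}.
\end{equation}
Here $\tilde e=e_k\equiv k^2/2$ if the fluctuation has the parity of the state, and $\tilde e=e_k\mp2C$ if it has the opposite parity. The respective growth rates $\Lambda$ obey
\begin{gather}
\Lambda^2+2n\Lambda+e_k^2+2n\beta e_k=0,\label{eq.same}\\
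\Lambda^2+2(n\pm2\Im C)\Lambda+e_k^2+2(n\beta\mp2\Re C)e_k+\frac{4\eta^2[1\pm b+O(\eta)]}{1+\beta^2}=0.\label{eq.opp}
\end{gather}

Take $\eta$ small. At $k=0$ all roots have negative real part, except for the zero that corresponds to a change of global phase. This holds for both states and every $\beta$. If $\beta>0$, all roots also have negative real part for $k\ne0$. The phase mode has $\Lambda=-\beta e_k+O(e_k^2)$, so it is unstable if $\beta<0$.

A switching wave is stationary in its own frame. Let $\beta>0$ and $\delta=2\sqrt\eta$, and consider stationary solutions whose frequency exceeds that of the blueshifted state by $\delta^2q^2/2$, with $q\ge0$. In terms of the phases $\theta_\pm$ of $A_\pm$, define
\[
\phi=\theta_+-\theta_-,\qquad \partial_X\theta_\pm=\delta v_\pm,\qquad v_\pm=v\pm p,\qquad \xi=\delta X/\beta .
\]
Appendix~\ref{app.slow} shows that the densities can be eliminated exactly. With a dot for $d/d\xi$, the result is
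\begin{equation}\label{eq.ode}
\dot\phi=2\beta p,\qquad \dot p=2vp+r_1,\qquad \dot v=v^2+p^2-Q(\phi)+r_2,\qquad
Q=q^2+\sin^2\frac\phi2 ,
\end{equation}
where $r_{1,2}(\phi,p,v)$ are small. A switching wave is an orbit from $\phi=0$ to $\phi=\pi$. At $q=0$ the starting point is degenerate, so we need an existence statement that tolerates the remainders there. It is proved in Appendix~\ref{app.shoot}.

\begin{lemma}\label{lem.shoot}
For $\beta,K>0$ there are $B,\varrho>0$ with the following property. Let $q\in[0,K]$ and $s=\sqrt{1+q^2}$. Let $r_{1,2}$ be $2\pi$-periodic in $\phi$, with $C^2$ norm less than $\varrho$ on $|p|,|v|\le B$. Assume that in this region

(a) $r_1$ is odd and $r_2$ is even under $(\phi,p)\to(-\phi,-p)$;

(b) the equilibria on the line $\phi=p=0$ are exactly $v=\pm q$;

(c) $r_1(\phi,0,v)>0$ for $0<\phi\le\pi/4$.

\noindent Then Eq.~\eqref{eq.ode} has an orbit in this region from $(0,0,q)$ to the equilibrium $O$ that lies on the line $\phi=\pi$, $p=0$ near $v=-s$.
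\end{lemma}

\section{Full cGP formalism}\label{sec.full}
Fix $a\ge0$ and any $K>1$. There is $\eta_0>0$, and for each $\eta_1\in(0,\eta_0)$ there is $\ell_0>0$, such that both theorems below hold throughout $\mathcal W$.

\subsection{1D HO System}
\begin{theorem}\label{thm.1}
The 1D system has two nonzero stationary states $\Phi_>e^{-iE_>t/\hbar}$ and $\Phi_<e^{-iE_<t/\hbar}$, of parities $\sigma$ and $-\sigma$, with $\Delta=E_>-E_<>0$. Both are nonlinearly stable: a solution that starts close to either state in $\Sigma$ stays close and converges to it exponentially, up to a constant phase.
\end{theorem}

The proof is in Appendices~\ref{app.cm} and~\ref{app.stab}. The theorem includes $\alpha=0$, so interactions are not needed for bistability.

The truncation $\Psi=A_0\psi_0+A_1\psi_1$ of Ref.~\onlinecite{ssl} misses this effect. Let $n_j=|A_j|^2$, let $\varphi$ be the relative phase, and let $I=\int\psi_0^4\,dy$. The other overlaps are $\int\psi_0^2\psi_1^2\,dy=I/2$ and $\int\psi_1^4\,dy=3I/4$. At $\alpha=0$ the projected equations give
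\[
\frac{d}{dt}\ln\frac{n_0^3}{n_1^2}=-\frac1\tau-\frac{RI}{\hbar}\big[2(1-\cos2\varphi)n_0+3(1+\cos2\varphi)n_1\big]\le-\frac1\tau .
\]
Saturation keeps the populations bounded, so $n_0\to0$ whenever $A_1(0)\neq0$. That truncation therefore has no bistability at any pump strength and finite lifetime.

\subsection{2D HO System}
By a \emph{switching wave of speed $c$} we mean a solution $e^{-iEt/\hbar}F(x-ct,y)$ of Eq.~\eqref{eq.cgp} such that, in $\Sigma\times L^2$ and up to an $x$-dependent phase factor,
\[
(F,\partial_xF)\to(\Phi_<,0)\quad(x\to+\infty),\qquad
(F,\partial_xF)\to(\Phi_>,ik\Phi_>)\quad(x\to-\infty)
\]
for some real $k$. The condensate ahead of the wave is thus at rest, while the one behind it may flow.

\begin{theorem}\label{thm.2}
(i) If $\alpha/R>\sqrt{10}-3$, both states are spectrally stable in the guide. For every longitudinal wavenumber the spectrum of the linearization lies in $\Re\Lambda<0$, apart from the simple phase mode at zero wavenumber. If $\alpha/R<\sqrt{10}-3$, both states are unstable to long waves.

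(ii) If $\alpha/R>\sqrt{10}-3$, a switching wave exists for every $c\in[c_*,Kc_*]$, where $c_*=\sqrt{2\Delta/m}$. The flow velocity behind it is
\begin{equation}\label{eq.flow}
\hbar k/m=c+\sqrt{c^2-c_*^2}.
\end{equation}

(iii) There is no switching wave with $|c|<c_*$.
\end{theorem}

Part (i) is proved in Appendix~\ref{app.stab} and part (ii) in Appendix~\ref{app.slow}. For part (iii), translate $F$ toward either end of the guide and remove a constant phase. The limits $\Phi_<$ and $\Phi_>e^{ikx}$ solve the same equation as $F$. Hence $E=E_<$ and $E+\hbar kc=E_>+\hbar^2k^2/2m$, which gives
\begin{equation}\label{eq.match}
c^2=\frac{2\Delta}{m}+\Big(\frac{\hbar k}{m}-c\Big)^2\ge c_*^2 .
\end{equation}
This argument applies to any pair of stationary states, also outside $\mathcal W$.

For $c>c_*$ the condensate behind the wave flows into it. At $c=c_*$ the condensate moves with the wave and no inflow from behind is needed, as for a Chapman-Jouguet detonation. In windows with $\sigma=+1$ the even state replaces the odd one, as in Ref.~\onlinecite{ssl}. In windows with $\sigma=-1$ the odd state replaces the even one.

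Both ratios used in Ref.~\onlinecite{ssl}, $\alpha/R=1$ and $10/3$, exceed $\sqrt{10}-3$. Equation~\eqref{eq.cstar} is consistent with the increase of speed with blueshift reported there. For scale, with $m=3\times10^{-5}m_0$, the reported speed of $1.2~\mu$m/ps equals $c_*$ when $\Delta\approx0.12$~meV.

\section{Infinite Quantum Well}\label{sec.well}
The proofs use only three properties of the geometry. The potential is smooth, even and nonnegative. The operator $H$ has compact resolvent. The function $W$ is smooth, even, bounded together with its derivative, and obeys Eq.~\eqref{eq.W}.

For the infinite well, take one quarter of the width as the unit of length. Then $V=0$ on $|y|<2$ with Dirichlet walls. Pumping the first excited state gives $P\propto\sin^2(\pi y/2)$ and
\[
W=\frac{2}{\pi^2}\cos^2\frac{\pi y}{2}.
\]
All three properties hold. Theorems~\ref{thm.1} and~\ref{thm.2} therefore apply with the same threshold for $\alpha/R$ and the same speed law.

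\section{Conclusions}
We have proved parity bistability and the existence of switching waves in the full cGP equation with incoherent pumping. In the windows considered, saturation alone gives bistability in one dimension. Interactions above a sharp threshold keep both states stable along a guide, and the minimal switching speed is then $\sqrt{2\Delta/m}$.

The windows are narrow and close to the condensation threshold, and we have not computed $\eta_0$ or $\ell_0$. At the strong pumping simulated in Ref.~\onlinecite{ssl}, only the bound~\eqref{eq.match} is established. That bound concerns rigidly traveling waves and does not cover fronts with phase slips. We have proved stability of the two states, but not of the wave joining them. Whether a localized pulse selects the minimal speed remains open.

\appendix
\section{Linear Problem}\label{app.lin}
We prove Lemma~\ref{lem.lin}, treating each parity on $z>0$ with a Neumann or Dirichlet condition at $z=0$.

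\subsection{Spectrum and resolvent}
Consider a sequence with $\ell\to0$, $\Im\zeta\ge-1$, $\|u\|=1$ and $\|(H-\zeta)u\|\to0$. We claim that $\zeta\to\lambda_0$, and that a subsequence of $u(d+\cdot)$ converges in $L^2$ to a multiple of $f_0$.

The imaginary and real parts of $\langle u,(H-\zeta)u\rangle$ give
\begin{equation}\label{eq.forms}
\int\ell^{-2}W|u|^2=-\Im\zeta+o(1),\qquad \tfrac12\|u'\|^2+\int\ell^2V|u|^2=\Re\zeta+o(1).
\end{equation}
Thus $\Im\zeta$ is bounded. By Eq.~\eqref{eq.W}, for each fixed $L$ the mass outside $|z-d|\le L$ is eventually at most $2/(c_WL^2)$.

Suppose that $k^2=2\Re\zeta\to\infty$. On $|z-d|\le L$ the function $g=u''+k^2u$ is bounded in $L^2$. The density $h=|u|^2+|u'|^2/k^2$ satisfies $h'=2\Re(u'^*g)/k^2$, so its variation on this interval is $O(1/k)$. Since $\int h\le2+o(1)$, we obtain $|u|^2\le1/L+o(1)$ there. As $L$ is arbitrary, this contradicts the localization of the mass.

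Hence $\zeta$ is bounded, and $u(d+\cdot)$ is localized and bounded in $H^1$. A subsequence converges in $L^2$ to a normalized eigenfunction of $H_0$. Its eigenvalue has imaginary part at least $-1$, so it is $\lambda_0$. This proves the claim.

Since $H$ has compact resolvent, the claim bounds $(H-\zeta)^{-1}$ uniformly on $\Im\zeta\ge-1$ outside any fixed small disk about $\lambda_0$. A cutoff of $f_0(z-d)$ satisfies $\|(H-\lambda_0)u\|\to0$. The disk therefore contains an eigenvalue, since otherwise the maximum principle would bound the resolvent at $\lambda_0$.

The operator $H$ is complex symmetric. Eigenfunctions with different eigenvalues satisfy $\int u_1u_2=0$, and a Jordan block forces $\int u_1^2=0$. By the claim, either case would imply $\int f_0^2=0$, which is false. So each parity has exactly one eigenvalue in the disk, and it is simple.

The claim and Eq.~\eqref{eq.forms} give part (i), since $L^2$ convergence with an $H^1$ bound is uniform. The projections $u\mapsto f\int fu/\int f^2$, for $f=f_{e,o}$, are then uniformly bounded. Applying the maximum principle to $(H-\zeta)^{-1}(1-\Pi)$ in the disk gives part (ii).

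\subsection{Phase of the coupling}
In the variable $y$, the operator $\ell^{-2}H$ depends on $\ell$ only through the bounded term $-i\ell^{-4}W$. The simple eigenvalues and their eigenfunctions are therefore continuous in $\ell$. Integration by parts gives
\begin{equation}\label{eq.herring}
4J\int_{z>0}f_ef_o\,dz=-f_e(0)f_o'(0).
\end{equation}
The right side is nonzero by uniqueness for the differential equation, and the integral tends to $\int f_0^2\neq0$.

Fix $L$ so that $\ell^{-2}W>1$ on $[0,d-L]$. For $f=f_{e,o}$ the current $\Im(f^*f')$ vanishes at $z=0$, and
\[
\big[\Im(f^*f')\big]'=-2\big(\ell^{-2}W+\Im\lambda_{e,o}\big)|f|^2 .
\]
The current is thus negative on $(0,d-L]$. There $f$ has no zeros and its phase decreases. The total decrease is continuous in $\ell$.

For $f_e$ this decrease tends to infinity. Indeed, on bounded intervals of $t$,
\[
f_e(\ell t)/f_e(0)\to\cosh\big[(1-i)\sqrt{W(0)}\,t\big],
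\]
and the phase of the limit decreases without bound. At the other end, $f_{e,o}(d-L)\to f_0(-L)\ne0$. Hence the continuous argument of $f_e(0)$ tends to $+\infty$, while that of $f_o'(0)$ is bounded below. Equation~\eqref{eq.herring} gives part (iii).

\section{Elimination of the Higher Modes}\label{app.cm}
A solution of Eq.~\eqref{eq.scaled} with frequency $\Re\lambda+\varepsilon\mu$, for bounded real $\mu$, obeys
\begin{equation}\label{eq.spatial}
\partial_x^2\Psi=2\big[(H-\lambda)\Psi+\varepsilon(i-\mu)\Psi+(a-i)|\Psi|^2\Psi\big].
\end{equation}
We regard this as an evolution equation in $x$ for $(\Psi,\partial_x\Psi)\in\Sigma\times L^2$.

We use the center manifold theorem in Hilbert space (Ref.~\onlinecite{hi}, Chap.~2). Suppose the linear part $\mathcal A$ splits into a finite-dimensional part with spectrum $\{0\}$ and a part satisfying
\begin{equation}\label{eq.res}
\|(ik-\mathcal A)^{-1}\|\le\frac{\rm const}{1+|k|}\qquad(k\in\mathbb R).
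\end{equation}
Suppose the remaining terms are smooth in the field and in parameters, and vanish to second order at the origin when the parameters vanish. Then for each $r$ there is a locally invariant graph over the finite-dimensional part, jointly $C^r$ in the field and the parameters. It is tangent to that part at zero parameters, respects the symmetries, and contains every solution that remains small for all $x$. The proof is a contraction argument. Its neighborhoods and $C^r$ bounds depend only on the constant in Eq.~\eqref{eq.res} and on bounds for the projections, the finite-dimensional part and the remaining terms.

Take $\mathcal A(u_1,u_2)=(u_2,\,2(H-\lambda)(1-\Pi)u_1)$, and treat $J$ and $\varepsilon(i-\mu)$ as parameters of size $O(\varepsilon)$. The projection $\Pi$ is uniformly bounded on $\Sigma$ and $L^2$. The cubic term is smooth with uniform bounds, because $\|u\|_\infty\le{\rm const}\,\|u\|_\Sigma$.

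To verify Eq.~\eqref{eq.res}, let $G=[k^2+2(H-\lambda)]^{-1}$ on the range of $1-\Pi$. Then
\[
(ik-\mathcal A)^{-1}(f,g)=\big(-G(g+ikf),\ -ikGg-2G(H-\lambda)f\big).
\]
For bounded $k$, Lemma~\ref{lem.lin}(ii) and the quadratic form of $H$ bound $G:L^2\to\Sigma$. For large $k$,
\[
|\langle u,G^{-1}u\rangle|\ge{\rm const}\,(\|u\|_\Sigma^2+k^2\|u\|^2).
\]
The quantity $\|u\|_\Sigma+|k|\|u\|$ is therefore $O(\|g\|/|k|)$ for $u=Gg$, and $O(\|f\|_\Sigma)$ for $u=G(H-\lambda)f$. Together with $k^2Gf=f-2G(H-\lambda)f$, this proves Eq.~\eqref{eq.res} uniformly in $\ell$.

Now apply the scaling of Sec.~\ref{sec.two}. By tangency, $(1-\Pi)U=O(\sqrt\varepsilon)$ on the graph, in $C^r$ on bounded sets of $(A_\pm,A_\pm',\mu)$, where a prime denotes $d/dX$. By Lemma~\ref{lem.lin}(i), the coefficient of $f_\pm$ in $\Pi(|U|^2U)$ is $Z|A_\pm|^2A_\pm+o(1)$. The exact equation on the graph is thus
\begin{equation}\label{eq.reduced}
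\mu A_\pm=-\tfrac12A_\pm''+i\big[1-(1+i\beta)|A_\pm|^2\big]A_\pm+CA_\mp+o(1).
\end{equation}
The remainder is a function of $(A_\pm,A_\pm',\mu)$ that is small in $C^r$. It respects global phase rotations and the exchange $A_+\leftrightarrow A_-$. Every solution of Eq.~\eqref{eq.reduced} that stays in the chosen bounded set gives an exact solution of Eq.~\eqref{eq.cgp}.

For constant $A_+=\pm A_-=\sqrt n$, Eq.~\eqref{eq.reduced} becomes $\mu=\beta n+i(1-n)\pm C+o(1)$. Its limiting roots~\eqref{eq.states} are nondegenerate in $(n,\mu)$, so they persist. This produces $\Phi_>$ and $\Phi_<$, whose scaled frequencies satisfy
\begin{equation}\label{eq.gap}
\mu_>-\mu_<=2\eta\cos\chi+o(1)>0 .
\end{equation}

\section{Stability of the Two States}\label{app.stab}
Let $\Phi=\sqrt n(f_+\pm f_-)+o(1)$ be either state in the scaled variables. Its linearization $\mathcal L(e_k)$ acts on pairs $(u_1,u_2)\in L^2\times L^2$. The first row is
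\[
\big[-i\varepsilon^{-1}(H-\lambda)-ie_k\big]u_1+(1+i\mu)u_1-(1+ia)\big(2|\Phi|^2u_1+\Phi^2u_2\big).
\]
The second row has conjugate coefficients and $u_1\leftrightarrow u_2$. We continue both rows analytically in $e_k$.

Let $\Re\Lambda\ge-1$ and $|\Im e_k|\le1$. By Lemma~\ref{lem.lin}(ii), the square bracket minus $\Lambda$ has an inverse of norm $O(\varepsilon)$ on the range of $1-\Pi$. The same holds in the second row, and all other terms are uniformly bounded. A Neumann series therefore eliminates the higher modes. It follows that $\mathcal L-\Lambda$ is invertible exactly when its $4\times4$ Schur complement
\[
\mathcal M(e_k)-\Lambda+o(1)
\]
is invertible. Here $\mathcal M$ consists of the two blocks~\eqref{eq.matrix}. The error is holomorphic and uniformly small in $(\Lambda,e_k)$.

Near $(\Lambda,e_k)=(0,0)$, Rouch\'e's theorem gives one simple eigenvalue $\Lambda(e_k)$. It is holomorphic in $e_k$ and converges to the small root of Eq.~\eqref{eq.same}. Phase invariance gives $\Lambda(0)=0$ exactly. By Cauchy's estimates,
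\[
\Lambda(e_k)=-[\beta+o(1)]e_k+O(e_k^2).
\]
For small $k\neq0$ this mode decays if $\beta>0$ and grows if $\beta<0$.

Outside that neighborhood, Eqs.~\eqref{eq.same} and~\eqref{eq.opp} show that $\mathcal M-\Lambda$ is invertible on $\Re\Lambda\ge0$. This holds at $e_k=0$ for every $\beta$, and at all $e_k\ge0$ for $\beta>0$. The inverse is uniformly bounded, because for large $e_k$ each block is diagonalized by a matrix close to the identity and its eigenvalues have real parts close to $-1$. Hence $(\mathcal L-\Lambda)^{-1}$ exists and is bounded on the same set. This proves Theorem~\ref{thm.2}(i).

For Theorem~\ref{thm.1}, fix the parameters and set $k=0$. The Gearhart-Pr\"uss theorem~\cite{pruss} states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on $\Re\Lambda\ge0$. It applies on the spectral complement of the phase mode. The decay holds in $L^2$, hence in the domain of the generator, and by interpolation in $\Sigma$.

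The nonlinear flow is smooth on $\Sigma$. In the rotating frame, the circle $e^{i\theta}\Phi$ is therefore a normally attracting manifold of equilibria. Nearby solutions converge exponentially to points on it, which proves Theorem~\ref{thm.1}.

\section{Construction of the Switching Waves}\label{app.slow}
Let $\beta>0$, $q\in[0,K]$ and $\mu=\mu_>+\delta^2q^2/2$. We first treat Eq.~\eqref{eq.reduced} without its remainder, and then restore it.

\subsection{Elimination of the densities}
Write $A_\pm=e^{N_\pm+i\theta_\pm}$, $u_\pm=\theta_\pm'=\delta v_\pm$ and $D=N_+-N_-$. Then
\begin{equation}\label{eq.polar}
N_\pm''+N_\pm'^2-u_\pm^2+i(u_\pm'+2u_\pm N_\pm')
=2\big[\beta-\mu+(\beta-i)(e^{2N_\pm}-1)+Ce^{\mp(D+i\phi)}\big].
\end{equation}
Set $N_\pm=\delta^2M_\pm$, $\mu-\beta=\delta^2\nu$ and $C=\delta^2\tilde C$. Thus $\nu=\frac14\cos\chi+\frac12q^2$ and $\tilde C=e^{i\chi}/[4(1-i\beta)]$. Equation~\eqref{eq.polar} becomes a slow-fast system that is smooth in $\delta$:
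\[
M_\pm''=4\beta M_\pm+v_\pm^2-2\nu+2\Re(\tilde Ce^{\mp i\phi})+O(\delta^2),\qquad
v_\pm'=O(\delta),\qquad \phi'=2\delta p .
\]
At $\delta=0$ its equilibria form a graph over $(\phi,v_+,v_-)$, with normal eigenvalues $\pm2\sqrt\beta$.

By Fenichel's theorems~\cite{fenichel}, a compact part of such a normally hyperbolic graph persists for small $\delta$ as a locally invariant graph. It contains all nearby equilibria, has any prescribed finite smoothness in the variables and parameters, and can be chosen to respect the exchange symmetry. For fixed $\delta$, it changes little in $C^r$ under $C^{r+1}$-small changes of the equation. We take it over a neighborhood of the region in Lemma~\ref{lem.shoot}. On it,
\begin{equation}\label{eq.slave}
M_\pm=\frac{2\nu-v_\pm^2-2\Re(\tilde Ce^{\mp i\phi})}{4\beta}+O(\delta),
\end{equation}
and each $X$ derivative contributes a factor $\delta$. All error estimates here also hold for derivatives with respect to $(\phi,p,v)$.

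Multiply Eq.~\eqref{eq.polar} by $1-i\beta$ and take the real part:
\begin{equation}\label{eq.ident}
\beta u_\pm'-u_\pm^2+\big[N_\pm''+N_\pm'^2+2\beta u_\pm N_\pm'\big]=2(\beta-\mu)+2\eta e^{\mp D}\cos(\phi\mp\chi).
\end{equation}
The bracket is $O(\delta^4)$. Dividing by $\delta^2=4\eta$ gives $\dot v_\pm=v_\pm^2-Q+O(\delta^2)$, which is Eq.~\eqref{eq.ode}. The exchange symmetry gives hypothesis (a) of Lemma~\ref{lem.shoot}.

Hypothesis (c) requires the next order. Equation~\eqref{eq.slave} gives
\[
D=-\delta^2\Big[\frac{vp}{\beta}+\frac{\sin\phi}{4(1+\beta^2)}\Big]+O(\delta^3).
\]
Along the leading flow, the first and second derivatives of this bracket are multiples of $p$. At $p=0$ we therefore have $D'=O(\delta^4)$ and $D''=O(\delta^5)$. The two brackets in Eq.~\eqref{eq.ident} then differ by
\[
D''+(N_+'+N_-'+2\beta u_+)D'=O(\delta^5).
\]
Subtracting the two equations~\eqref{eq.ident} at $p=0$ yields $\dot p=\frac12(\chi\sin\phi-D\cos\phi)+O(\delta^3)$. The error vanishes at $\phi=0$ by symmetry, so
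\begin{equation}\label{eq.force}
r_1(\phi,0,v)=\frac{\eta\,(b+\cos\phi)\sin\phi}{2(1+\beta^2)}+O(\delta^3|\phi|).
\end{equation}
For $|b|\le\frac12$, $0<\phi\le\pi/4$ and small $\eta_0$, this is at least a positive constant times $\eta\phi$.

\subsection{Return to the full equation}
Fix $\eta_0,\eta_1$ and restore the remainder in Eq.~\eqref{eq.reduced}. The invariant graph persists, and $r_{1,2}$ change by $o(1)$ in $C^2$. The relation $\dot\phi=2\beta p$ and hypothesis (a) remain exact. The change in Eq.~\eqref{eq.force} is thus $o(1)|\phi|$, so (c) still holds for small $\ell$.

At frequency $\mu$ the full equation has the exact solutions $\Phi_>e^{\pm i\delta qX}$ and $\Phi_<e^{-icX}$, where $c>0$ and
\[
c^2=2(\mu_>-\mu_<)+\delta^2q^2=c_*^2+\delta^2q^2
\]
in the scaled units. They lie on the center manifold. They are also close to the graph~\eqref{eq.slave}, so they are equilibria of Eq.~\eqref{eq.ode}. The first two are $(0,0,\pm q)$. By Eq.~\eqref{eq.gap}, the third is $O$.

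On the line $\phi=p=0$, the function $\dot v$ is strictly convex in $v$ and has at most two zeros. This proves (b) for $q>0$. For $q=0$, a zero $v\neq0$ would produce a third zero $-v$ by the reflection $X\to-X$. So (b) holds in that case too.

Lemma~\ref{lem.shoot} now gives an exact stationary solution of the full equation. It tends to $\Phi_>$ with flow velocity $\delta q$ as $X\to-\infty$, and to $\Phi_<$ with flow velocity $-c$ as $X\to+\infty$. The Galilean transformation
\[
U(X,z,T)\to e^{i(cX-c^2T/2)}U(X-cT,z,T)
\]
turns it into a switching wave of speed $c$. The flow velocity behind it is $c+\delta q$, which is Eq.~\eqref{eq.flow}. Since $c_*^2=\delta^2[\cos\chi+o(1)]$, the range $0\le q\le K$ covers $[c_*,Kc_*]$. All rescalings preserve the relation $c_*^2=2\Delta/m$. This proves Theorem~\ref{thm.2}(ii).

\section{The Connecting Orbit}\label{app.shoot}
We prove Lemma~\ref{lem.shoot} by Wa\.zewski's shooting method, going backward from $O$. In this appendix $t=-\xi$. Put $\kappa=q+\beta/6$, and fix $\phi_1>0$ such that, for all $q\in[0,K]$,
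\[
\phi_1\le\min\Big\{\frac\pi4,\ \frac\beta3,\ \frac{\beta}{3\kappa},\ \frac1{11\kappa}\Big\}.
\]
For $0<\phi\le\phi_1$ we have $Q\ge q^2+\phi^2/5$, and hence
\begin{equation}\label{eq.third}
(\kappa\phi/\beta)^2\le\tfrac29q^2+\tfrac1{18}\phi^2\le\tfrac13Q .
\end{equation}

\subsection{An arc of orbits in the limiting system}
First let $r_1=r_2=0$. Then
\[
\frac{dv_\pm}{dt}=Q-v_\pm^2,\qquad \frac{dp}{dt}=-2vp,\qquad \frac{d\phi}{dt}=-2\beta p .
\]
In the variable $\xi$, the eigenvalues at $O$ are $0,-2s,-2s$. The local strong stable manifold is a graph over $(v_+,v_-)$. For a small fixed $h>0$, consider on it the points
\begin{equation}\label{eq.arc}
(v_+,v_-)=\big(-s+h,\,-s+(1-\vartheta)h\big),\qquad 0\le\vartheta\le1,
\end{equation}
and follow them with increasing $t$. Since $Q\le s^2$, we always have $v_\pm\le s$. The orbit with $\vartheta=0$ tends to $(\pi,0,s)$. For $\vartheta>0$ we have $p>0$, so $\phi<\pi$ and $\phi$ decreases.

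If $v_-$ falls below $-s$, it diverges in finite time, and then $\phi\to-\infty$. To see this, write $v_\pm=d\ln Y_\pm/dt$, where $Y_\pm$ are independent solutions of $d^2Y/dt^2=QY$. Then $\phi={\rm const}-\beta\ln(Y_+/Y_-)$, and $Y_+$ cannot vanish together with $Y_-$. This happens for $\vartheta=1$, where initially $v_-=-s$ and $Q<s^2$. That orbit therefore crosses $\phi=0$ with $p>0$.

An orbit with $\vartheta>0$ that never reaches $\phi_1$ is consequently bounded. Along it $\phi\to\phi_0\ge\phi_1$, $p\to0$ and $v\to\pm\sqrt{Q(\phi_0)}$. The sign is positive, since otherwise $p$ would grow. The equilibria $(\phi_0,0,\sqrt{Q(\phi_0)})$ with $0<\phi_0<2\pi$ form a normally attracting curve. An orbit that comes close to one of them stays close to it.

Crossings of $\phi=\phi_1$ are transversal. There is thus a largest $\vartheta_*<1$ whose orbit does not cross. Its limit has $\phi_0=\phi_1$, since otherwise nearby orbits would not cross either. Fix $\vartheta_1$ slightly above $\vartheta_*$. The crossing points for $\vartheta\in[\vartheta_1,1]$ form a compact arc $\gamma$ in the plane $\phi=\phi_1$, on which $p>0$ and $v\le s$. Its first point is as close as we wish to $(\phi_1,0,\sqrt{Q(\phi_1)})$.

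The arc misses the segment $v=0$, $0\le p\le p_1\equiv\kappa\phi_1/\beta$. To check this, follow a point of the segment with increasing $\xi$. While $\phi\le\pi$, Eq.~\eqref{eq.third} gives $\dot v<0$ at $v=0$, so $v\le0$ and $p\le p_1\le\frac13$. Once $\phi\ge\pi/2$, we have $\dot v\le v^2-\frac38$. After a further interval of length at most $4$, we have $v\le-\frac12$ permanently, and then $\dot p\le-p$. Thus
\[
\phi\le\pi/2+10\beta p_1<\pi,
\]
and the orbit cannot tend to $O$.

\subsection{A region with two exits}
Now include $r_{1,2}$. With $w=\beta p/\phi$, define
\[
\mathcal B=\{0<\phi\le\phi_1,\quad 0\le v\le s+1,\quad 0\le w\le v+\kappa\}.
\]
By (a), $r_1=O(\varrho\phi)$ in $\mathcal B$. Hence
\[
\frac{d\phi}{dt}=-2w\phi,\qquad \frac{dw}{dt}=2w(w-v)+O(\varrho),\qquad \frac{dv}{dt}=Q-v^2-p^2-r_2 .
\]
Within $\mathcal B$, $\phi$ does not increase and cannot reach zero in finite time. For small $\varrho$ the other faces behave as follows.

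On $v=s+1$ we have $dv/dt<0$, so orbits enter.

On $v=0$ orbits also enter. Hypothesis (b) gives $r_2(0,0,\pm q)=0$, and therefore $r_2(0,0,0)=O(\varrho q^2)$. By (a), $r_2=O(\varrho)(q^2+\phi^2)$ on this face. Equation~\eqref{eq.third} then gives $dv/dt\ge[\frac23-O(\varrho)]Q>0$.

On the bottom face $w=0$, hypothesis (c) gives $dp/dt<0$, so orbits leave.

On the top face $w=v+\kappa$ orbits also leave, because
\[
\frac{d(w-v)}{dt}\ge2\kappa^2-q^2-\frac{\phi_1^2}4-O(\varrho)\ge\frac{\beta^2}{36}-O(\varrho)>0 .
\]

The two exits are disjoint and transversal. The points whose orbits leave through the bottom, and those whose orbits leave through the top, thus form two disjoint relatively open subsets of $\mathcal B$.

\subsection{Shooting}
The strong stable manifold of $O$ depends continuously on the vector field. For small $\varrho$, the points~\eqref{eq.arc} on the perturbed manifold give an arc $\gamma'$ uniformly close to $\gamma$. It starts in $\mathcal B$, has $p>0$ and $v<s+1$, and misses the segment considered above. The orbit of its last point still reaches $\phi=0$ with $p>0$ throughout.

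We take $B$ large enough that the region contains $\mathcal B$ and all these orbit segments. A small change of $q$ perturbs the arc in the same way. By compactness, one pair $B,\varrho$ serves for all $q\in[0,K]$.

The orbit of the first point of $\gamma'$ leaves through the bottom. Near $(\phi_1,0,\sqrt{Q(\phi_1)})$, hypothesis (c) gives
\[
dp/dt\le-(2v-\varrho)p-r_{\min}
\]
for $p\ge0$ and some $r_{\min}>0$. Hence $\phi$ changes only by an amount of the order of the initial $p$, the variable $v$ stays near $\sqrt{Q(\phi_1)}$, and $p$ reaches zero in finite time.

Follow $\gamma'$ until it first meets the top face, or to its end if it never does. This subarc lies in $\mathcal B$, and in either case the orbit of its last point leaves through the top. Since the subarc is connected, it contains a point whose orbit never leaves $\mathcal B$.

Along this orbit $\phi$ decreases and $\int p\,dt<\infty$. Since $dp/dt$ is bounded, $p\to0$. If $\phi$ had a positive limit, (c) would eventually make $dp/dt$ less than a negative constant, which is impossible. So $\phi\to0$.

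Finally, $dv/dt$ approaches its value on the line $\phi=p=0$. At late times $v$ can cross any nonequilibrium value in only one direction, so it converges to an equilibrium in $[0,s+1]$. By (b), the limit is $q$. The orbit thus tends to $(0,0,q)$ as $\xi\to-\infty$, and by construction it tends to $O$ as $\xi\to+\infty$. This proves Lemma~\ref{lem.shoot}.

\end{document}
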